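# Reconstructing the minijet spectrum and the proton overlap from rapidity correlations

Claude

*Autonomous unpublished manuscript*

## Abstract

Azarkin, Kotko, Siódmok and Strikman showed with event generators that the transverse momentum recoiling against a trigger, measured as a function of rapidity, is sensitive to the minijet cutoff and to the transverse profile of the proton. We show that a complex event weight turns this sensitivity into a separate reconstruction of both. The inputs are the vector sums of transverse momenta in a few rapidity windows. For independent two-jet scatterings, three windows give a Hankel transform of the minijet spectrum and a Laplace transform of the overlap function in closed form. The formulas are exact for any distribution of the number of scatterings. They allow any underlying event that is separately isotropic on the trigger and recoil sides, however its size depends on the scatterings. Four windows give an exact reconstruction for up to three jets per scattering, and an error bound for any number. We prove that these numbers of windows are minimal, and that with four jets per scattering no observable determines either function in general. All results are analytic and have not been tested in simulation.

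## 1 Introduction

Models of inelastic $pp$ collisions based on multiparton interactions (MPI) contain two functions that must be taken from data [1, 2]. One is the minijet spectrum at a few GeV, where the perturbative rise is cut off. The other is the overlap of the protons in impact parameter. A change in one can be compensated by a change in the other. For example, Herwig++ describes the underlying event both with a cutoff of 2.80 GeV and an inverse squared radius of 1.65 GeV², and with the values 3.91 GeV and 2.30 GeV² [3, 4].

To discriminate between such models, Azarkin et al. [4] proposed measuring how the transverse momentum of a trigger is balanced in rapidity. Independent scatterings cancel in the mean recoil, and their simulations showed that the remainder differs between generators and tunes. This establishes sensitivity. It leaves open whether the data determine the two functions, and how to separate their effects without a generator. We answer both questions for a broad class of MPI models.

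Other approaches address one function at a time. Leading tracks and track jets probe the cutoff [5, 6], but their distributions also depend on the MPI model. Azimuthal correlations are a long-standing statistical probe of minijets [7, 8]. The single-scattering background to double parton scattering can be separated using centrality in $pA$ collisions [9], or suppressed by selecting $Z$ bosons of low transverse momentum [10]. Rapidity fluctuations have recently been proposed as a measure of the relative number of MPI [11].

We use several known ideas:

- Inclusive multiple-scattering cross sections are factorial moments of the number of scatterings [12].
- Bessel-type generating functions are standard in flow analysis [13]. The closest construction to ours is the three-subevent correlator of Jia, Zhou and Trzupek [14]. They remove dijets from flow measurements by noting that a dijet cannot reach three subevents. We use the same fact to measure the dijets, and our moment $M_{11}$ is a $p_T$-weighted, first-harmonic version of their correlator.
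- The number of sources cancels in ratios of derivatives of a generating function. This underlies the strongly intensive quantities [15, 16].
- Related statistical problems are the recovery of the terms of a random sum when the law of their number is known [17], the removal of unknown noise that is independent of the signal [18], and additive models with an unknown link function [19].

To our knowledge, the simultaneous reconstruction of both functions, its validity for backgrounds that depend on the signal, and the sharp limits on it are new.

Section 2 defines the observables and Section 3 discusses the cuts. Section 4 specifies the models. The results are derived in Section 5 and summarized in Section 6. Auxiliary proofs are in the appendices.

## 2 Observables

We write transverse momenta as complex numbers, $p=p_x+ip_y$. Take a trigger window $A$ in pseudorapidity and two recoil windows $B$ and $C$. For each event define

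$$X_W=\sum_{\eta_i\in W}p_i ,\qquad w_{AB}=-X_A^*X_B , \tag{1}$$

and similarly for other pairs of windows. Then

$$\mathrm{Re}\,w_{AB}=-\sum_{k\in A}\sum_{i\in B}p_{Tk}\,p_{Ti}\cos(\phi_i-\phi_k).$$

Up to sign and normalization, $\langle w_{AB}\rangle$ is therefore the recoil of Ref. [4], summed over triggers with weight $p_{Tk}$.

We need the entire functions

$$j(u)=J_0(\sqrt u)=\sum_{n\ge0}\frac{(-u/4)^n}{n!^2},\qquad \kappa(u)=\frac{2J_1(\sqrt u)}{\sqrt u}. \tag{2}$$

They satisfy $j(0)=\kappa(0)=1$, $j'=-\kappa/4$ and $(u\kappa)'=j$.

The new observables are the recoils in $B$ and $C$, measured with a common event weight:

$$R_{AB}(r)=\langle w_{AB}\,\kappa(r^2w_{AB})\rangle,\qquad R_{AC}(r)=\langle w_{AC}\,\kappa(r^2w_{AB})\rangle . \tag{3}$$

Here $r$ is an inverse momentum, and $r=0$ gives the unweighted recoil. The imaginary part of $w_{AB}$ must be kept inside the weight, although the averages turn out to be real.

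To treat additional radiation we add a second trigger window $D$ and define

$$R_{DB}(r)=\langle w_{DB}\,\kappa(r^2w_{AB})\rangle,\qquad R_{DC}(r)=\langle w_{DC}\,j(r^2w_{AB})\rangle . \tag{4}$$

We also use the moments $M_{mn}=\langle w_{AB}^m w_{AC}^n\rangle$.

## 3 Choice of kinematic cuts

The gaps between windows have two purposes. They should prevent one minijet from entering two windows. They should also separate the trigger side ($A$, $D$) from the recoil side ($B$, $C$) by more than the range of soft azimuthal correlations.

Within a tracker covering $|\eta|<2.4$, one possibility is

$$A=(1.6,\,2.4),\qquad C=(-0.4,\,0.4),\qquad B=(-2.4,\,-1.6).$$

Four windows of width 0.45 with unit gaps also fit. These choices have not been optimized.

No jets are reconstructed, and neither the trigger momentum nor the multiplicity is binned. We denote the cross section of the event sample by $\sigma_0$. A veto on hard tracks is discussed in Section 5.6.

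## 4 Models of multiparton interactions

### 4.1 Assumptions

We decompose the flow in each window as

$$X_W=\sum_{l=1}^N x_{lW}+U_W . \tag{5}$$

The *deposit* $x_{lW}$ is the part of the flow that is correlated in azimuth with scattering $l$. The *background* $U_W$ is the rest. We assume the following.

**(H1)** Given $N$, the scatterings are independent and identically distributed. The joint law of the deposits of one scattering does not depend on $N$ and is invariant under azimuthal rotations and reflections. The distribution of $N$ is arbitrary, with generating function $F(z)=\langle z^N\rangle$.

**(H2)** Given $N$ and all deposits, the law of the background is unchanged if its trigger-side components are multiplied by a common phase. The same holds for its recoil-side components.

**(H3)** The variable $N+\sum|x_{lW}|+\sum|U_W|$ has finite exponential moments of all orders.

H3 is technical. It makes our generating functions entire and justifies differentiating under the averages.

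H2 places no restriction on the magnitude of the background. It may be correlated between windows and may depend on $N$ and on the hardness of each scattering. Randomly oriented scatterings that reach only one side can be included in $U$. Thus H1 is needed only for scatterings that link the two sides.

We write $\mathrm E$ for the average over one scattering, and set

$$\omega_{AB}=-x_A^*x_B,\qquad \sigma=\sigma_0\langle N\rangle,\qquad \int d\sigma\,(\cdots)=\sigma\,\mathrm E(\cdots).$$

### 4.2 Minijets in perturbative QCD

The first function to be reconstructed is

$$S(r)=\int d\sigma\,\omega_{AB}\,\kappa(r^2\omega_{AB}).$$

It fixes the related quantity

$$\Lambda(r)=\int d\sigma\,[1-j(r^2\omega_{AB})]=\frac12\int_0^r dr'\,r'S(r'). \tag{6}$$

Both refer to a single scattering, and both are real by reflection symmetry.

At leading order, a scattering that links $A$ and $B$ has $x_B=-x_A$, so $\omega_{AB}=p_T^2$. Fragmentation does not change this if the products stay in their windows and are all measured.

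If only fractions $\xi$ and $\xi'$ of the two jet momenta are seen, then $\omega_{AB}=q^2$ with $q=\sqrt{\xi\xi'}\,p_T$. For fractions independent of $p_T$, the $n$-th moments of $q^2$ and $p_T^2$ differ by the factor $\mathrm E(\xi\xi')^n$. The charged fractions are described by track functions [20].

Whenever $\omega_{AB}=q^2\ge0$, the visible minijet spectrum $f(q)=d\sigma/dq^2$ obeys

$$S(r)=\frac4r\int_0^\infty dq\,q^2f(q)J_1(qr),\qquad f(q)=\frac18\int_0^\infty dr\,r^3S(r)\,\kappa(q^2r^2). \tag{7}$$

Indeed, $\kappa(q^2r^2)$ is the angular average of a plane wave in four dimensions, so $\pi^2S$ is the four-dimensional Fourier transform of $f$. The inverse is understood in the sense of distributions. Thus $S$ determines the whole spectrum at $q>0$, including the shape of the cutoff.

### 4.3 Transverse geometry

The second function is

$$G(\Lambda)=\frac{F'(1-\Lambda/\sigma)}{\langle N\rangle}=\sum_{k\ge0}\frac{\nu_{k+1}}{k!}\Big(-\frac{\Lambda}{\sigma_0}\Big)^k, \tag{8}$$

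where $\nu_k=\langle N(N-1)\cdots(N-k+1)\rangle/\langle N\rangle^k$. The effective cross section is $\sigma_{\rm eff}=\sigma_0/\nu_2$.

In an eikonal model, $N$ is Poisson distributed at impact parameter $b$ with mean $\sigma O(b)$, where $\int d^2b\,O=1$. Then

$$F(z)=1-\frac1{\sigma_0}\int d^2b\,\big[1-e^{-\sigma O(b)(1-z)}\big],$$

and therefore

$$G(\Lambda)=\int d^2b\,O(b)\,e^{-\Lambda O(b)} . \tag{9}$$

This depends on the overlap function alone.

### 4.4 Event generators

The eikonal cores of Pythia and Herwig satisfy H1. In particular, generating scatterings in decreasing $p_T$ with a no-emission factor samples a Poisson process at fixed $b$. After a random relabelling, the ordering leaves no correlation.

The complete generators obey H1 and H2 only approximately. Possible violations come from momentum sharing among the linking scatterings, overlap functions that vary with their kinematics, and rescattering. Colour reconnection is harmless if it changes only multiplicities and isotropic activity. It violates the assumptions if it correlates the directions of different deposits, as does collective flow.

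## 5 Results

### 5.1 The generating function

For real parameters $\alpha,\beta,s,t$, let

$$a=\alpha X_A+\beta X_D,\qquad b=sX_B+tX_C .$$

Let $a_1$ and $b_1$ be the same combinations of the deposits of one scattering.

**Lemma.** *Under H1–H3,*

$$Z\equiv\langle j(-a^*b)\rangle=F(g),\qquad g=\mathrm E\,j(-a_1^*b_1). \tag{10}$$

*Proof.* Expanding the exponential shows that

$$j(-a^*b)=\int_0^{2\pi}\frac{d\theta}{2\pi}\exp\Big[\tfrac12\big(a^*e^{i\theta}+b\,e^{-i\theta}\big)\Big]. \tag{11}$$

Fix $\theta$ and insert Eq. (5). The exponential becomes a product of one factor for each scattering and one for the background.

Condition on $N$ and the deposits. By H2, the background factor may be averaged over independent phases on the two sides. Since $\int\frac{d\varphi}{2\pi}\exp(ce^{\pm i\varphi})=1$ for every complex $c$, this average is exactly 1, whatever the size of the background.

By H1, the remaining factors are independent given $N$. Rotation invariance and Eq. (11) show that each has mean $g$. The average is therefore $\langle g^N\rangle$ for every $\theta$. ∎

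All derivatives below are taken at $(\alpha,\beta,s,t)=(1,0,r^2,0)$. There $g=1-\Lambda(r)/\sigma$, so $F'(g)=\langle N\rangle\,G(\Lambda(r))$. Differentiating Eq. (10) in $s$ and in $t$ gives

$$\sigma_0R_{AB}(r)=G(\Lambda(r))\,S(r),\qquad \sigma_0R_{AC}(r)=G(\Lambda(r))\int d\sigma\,\omega_{AC}\,\kappa(r^2\omega_{AB}). \tag{12}$$

The ratio $R_{AB}/R_{AC}$ is thus exactly independent of the background and of the geometry, for any parton shower. The same is true of $\sigma_0R_{AB}(0)$, the unweighted recoil.

### 5.2 Two jets per scattering

**Theorem 1.** *Assume H1–H3, with $R_{AB}(0)>0$ and $R_{AC}(0)>0$. Suppose that no scattering has nonzero deposits in all three windows $A$, $B$, $C$. Then*

$$\boxed{\;S(r)=\sigma_0R_{AB}(r)\,\frac{R_{AC}(0)}{R_{AC}(r)},\qquad G(\Lambda(r))=\frac{R_{AC}(r)}{R_{AC}(0)}\;} \tag{13}$$

*where $\Lambda$ follows from $S$ by Eq. (6). Consequently:*

1. *If $\omega_{AB}\ge0$, the data determine the minijet spectrum through Eq. (7).*
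2. *The data determine every $\nu_k$.*
3. *In an eikonal model with $O$ a bounded non-increasing function of $|b|$, they determine $O(b)$ almost everywhere.*

*Proof.* If $\omega_{AC}\ne0$, then $x_A$ and $x_C$ are nonzero. Hence $x_B=0$ and $\kappa(r^2\omega_{AB})=1$. The last integral in Eq. (12) is therefore independent of $r$ and equals $\sigma_0R_{AC}(0)$. This proves Eq. (13), and with it statement 1. Any zeros of $R_{AC}$ are isolated, and $S$ extends through them by continuity.

Next, $\Lambda(r)=\sigma_0R_{AB}(0)\,r^2/4+O(r^4)$ covers an interval. Since $G$ is entire, its values on that interval fix all its Taylor coefficients. This proves statement 2.

In an eikonal model, these coefficients are the moments of the variable $O$ under the probability measure $O\,d^2b$. A measure on a bounded interval is determined by its moments. Dividing this measure by $O$ gives the area of the region $\{O>o\}$ for every $o>0$. These areas fix a non-increasing radial function. ∎

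The mechanism is simple. A dijet linking $A$ and $C$ puts nothing into $B$, so its recoil responds to the weight only through the other scatterings. It measures exactly the factor that distorts the recoil in $B$.

The lowest orders in $r$ give (Appendix A)

$$\sigma_{\rm eff}=2\sigma_0\frac{M_{10}M_{01}}{M_{11}},\qquad \int d\sigma\,\omega_{AB}^2=\sigma_0\Big(M_{20}-\frac{M_{10}M_{11}}{M_{01}}\Big). \tag{14}$$

The first formula contains no reference to the cutoff, the parton densities or fragmentation. The second contains none to the geometry. Two tunes that compensate one function with the other are separated by each half of Eq. (13).

The assumptions can also be tested. With $\mu_{mn}=M_{mn}/(M_{10}^mM_{01}^n)$, every model covered by Theorem 1 satisfies the parameter-free identity

$$\mu_{21}-\mu_{12}=\tfrac32\,\mu_{11}\,(\mu_{20}-\mu_{02}). \tag{15}$$

### 5.3 Additional radiation

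Three-jet scatterings can violate the condition of Theorem 1. A fourth window removes their effect exactly. Define

$$\epsilon(r)=\frac{\int d\sigma\,\omega_{DC}\,[\,j(r^2\omega_{AB})-1\,]}{\int d\sigma\,\omega_{DC}} . \tag{16}$$

Only scatterings with deposits in all four windows contribute to the numerator. In fixed-order counting, $\epsilon$ starts with $2\to4$ processes and is of order $\alpha_s^2$.

**Theorem 2.** *Assume H1–H3, with no restriction on the number of jets. Let the four observables (3) and (4) be positive at $r=0$, and let $R_{AB}$, $R_{AC}$ and $R_{DB}$ remain positive on $[0,r_0]$. From the data form*

$$h=\frac{2R_{AB}}{r\,R_{DB}R_{AC}},\qquad y_0(r)=R_{DC}(0)\int_0^r dr'\,h(r')\exp\Big[-\int_{r'}^r dr''\,h\,R_{DC}\Big]. \tag{17}$$

*Then for $0<r\le r_0$ one has $S=\sigma_0R_{AB}\,y$ and $G(\Lambda(r))=1/y(r)$, where*

$$\Big|\frac{y(r)}{y_0(r)}-1\Big|\le\max_{r'\le r}|\epsilon(r')| . \tag{18}$$

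*If no scattering occupies all four windows, then $y=y_0$, and the data determine $S$ and $G$ completely.*

*Proof.* Set $y=1/G(\Lambda(r))=\langle N\rangle/F'(g)$. By Eq. (12), $y$ is finite on $[0,r_0]$ and $S=\sigma_0R_{AB}\,y$.

Put $u=r^2w_{AB}$. The definitions imply $w_{DB}w_{AC}=w_{AB}w_{DC}$. Hence

$$\partial_\beta\partial_t\,j(-a^*b)=w_{DC}\,[\,j'(u)+uj''(u)\,]=-\tfrac14\,w_{DC}\,j(u).$$

The same identity holds for one scattering. We therefore have

$$\partial_\beta\partial_tZ=-\tfrac14R_{DC},\qquad \partial_\beta Z=-\tfrac{r^2}4R_{DB},\qquad \partial_tZ=-\tfrac14R_{AC}.$$

The chain rule applied to Eq. (10) gives

$$\partial_\beta\partial_tZ=F'\,\partial_\beta\partial_tg+\frac{F''}{F'^2}\,\partial_\beta Z\,\partial_tZ,$$

that is,

$$R_{DC}=\frac{R_{DC}(0)\,(1+\epsilon)}{y}-\frac{r^2}{4}\,\frac{F''}{F'^2}\,R_{DB}R_{AC}.$$

Since $F'\,dg/dr=-rR_{AB}/2$, we also have

$$y'=\frac r2\,y\,R_{AB}\,\frac{F''}{F'^2}.$$

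Eliminating the unknown $F''/F'^2$ leaves a linear equation,

$$y'+hR_{DC}\,y=hR_{DC}(0)\,(1+\epsilon). \tag{19}$$

Near the origin, $hR_{DC}=c/r+O(r)$ with $c>0$. Nonzero homogeneous solutions therefore diverge as $r^{-c}$, whereas $y(0)=1$. It follows that $y$ is given by the integral in Eq. (17) with an extra factor $1+\epsilon(r')$. The kernel of this integral is positive, which proves Eq. (18).

If $\epsilon=0$, the entire functions $S$ and $G$ are known on intervals, and hence everywhere. ∎

With radiation, $\omega_{AB}$ is complex. The reconstructed $S$ is then the quantity to compare with a higher-order calculation, or with a simulation of one unbiased scattering.

### 5.4 Limits of the reconstruction

**Theorem 3.** *Consider models obeying H1–H3 in which a scattering deposits momentum in at most $m$ windows.*

1. *The flows in $m$ windows do not in general determine $S$ or $G$.*
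2. *For $m\ge4$, no measurement on the final state determines $S$ or $G$ in general.*

*Proof.* Expanding Eq. (10) at $\beta=t=0$ gives, for any scattering,

$$\int d\sigma\,\omega_{AB}^2=\sigma_0\,(M_{20}-2\nu_2M_{10}^2). \tag{20}$$

If $M_{10}\ne0$, two models with the same data and different $\nu_2$ therefore differ in both $G$ and $S$.

For statement 1, start from a model with $\nu_2>0$. Regard the sum of all scatterings in each event as a single scattering. The new model obeys H1–H3 and has the same flows. Its scattering occupies at most the $m$ available windows, and it has $\nu_2=0$.

For statement 2, take $N=2N'$ two-jet scatterings, with $N'$ random. Group them in pairs and regard each pair as one four-jet scattering. Both descriptions obey H1–H3 and produce identical events, but $\nu_2=\nu_2'+1/(2\langle N'\rangle)$. ∎

Thus $m+1$ windows are necessary and sufficient for $m=2$ and $m=3$. Beyond three jets some further input is unavoidable, and by Eq. (18) a bound on $\epsilon$ suffices for a bound on $S$.

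The form of the observables is also forced. Appendix B shows that every continuous, rotation-invariant function of $(X_A,X_B,X_C)$ whose mean is unaffected by all backgrounds obeying H2 is a series in $w_{AB}^mw_{AC}^n$ and their complex conjugates.

### 5.5 The shape of the cutoff

In an eikonal model $G>0$. By Eq. (12), $R_{AB}$ then has the same signs and zeros as $S$, whatever the overlap function. This gives a test that needs only two windows.

**Corollary.** *In an eikonal model obeying H1–H3, suppose that $\omega_{AB}=q^2\geq0$ and that $f$ is continuous at $q=0$. If $f(q)>f(0)$ on a set of positive measure, then $R_{AB}(r)$ changes sign.*

*Proof.* We have $R_{AB}(0)>0$. Without a sign change, $f$ would be an integrable function on $\mathbb R^4$, continuous at the origin, with a non-negative Fourier transform. Such a transform is integrable, and the inversion formula holds almost everywhere and at the origin [21, Ch. I, Cor. 1.26]. Since $|\kappa|\le1$ for non-negative arguments, Eq. (7) would give $f(q)\le f(0)$ almost everywhere. ∎

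As an illustration, neglect parton densities, the running coupling and the kinematic limit. A Pythia-type regulator and a sharp cutoff then give

$$f\propto\frac1{(q^2+p_0^2)^2}\ \Rightarrow\ S\propto K_0(p_0r),\qquad f\propto\frac{\Theta(q-p_0)}{q^4}\ \Rightarrow\ S\propto\int_{p_0r}^\infty\frac{J_1(v)}{v^2}\,dv .$$

The first is positive for all $r$. The second has its first zero at a value of $p_0r$ between 2.5 and 3. The test concerns the visible spectrum, so fluctuations of the charged fraction can wash out the zero.

### 5.6 Statistical precision

The denominator in Eq. (13) is well behaved. In an eikonal model, Jensen's inequality applied to Eq. (9) gives $G(\Lambda)\ge e^{-\Lambda/\sigma_{\rm eff}}$. For $\omega_{AB}\ge0$, the bound $J_0>-0.41$ gives $\Lambda\le1.41\,\sigma_{AB}$, where $\sigma_{AB}$ is the cross section for linking $A$ and $B$. This limited range of $\Lambda$ also means that only the first few $\nu_k$ will be accessible in practice.

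The main cost is the growth of the weight. The Cauchy–Schwarz inequality applied to Eq. (11) gives

$$|j(r^2w_{AB})|^2\le I_0(r|X_A+X_B|).$$

The same bound holds for $\kappa$, because $\kappa(u)=\int_0^1j(\lambda u)\,d\lambda$. With $n_{\rm ev}$ events, the sample mean for $W=B$ or $C$ therefore satisfies

$$\mathrm{Var}\,\widehat R_{AW}(r)\le\frac{1}{n_{\rm ev}}\big\langle|X_A|^2|X_W|^2\,I_0(r|X_A+X_B|)\big\rangle . \tag{21}$$

A balanced dijet does not enter the argument of $I_0$. Hard jets whose partners miss the windows do, so a veto on hard tracks is needed.

Consider an eikonal model in which each track belongs to one scattering and all scatterings share one overlap function. The veto then restricts $d\sigma$ to scatterings that pass it, and replaces $G(\Lambda)$ in Eq. (12) by $G(\Lambda+\sigma_{\rm veto})$. Here $\sigma_{\rm veto}$ is the cross section of the rejected scatterings. Equation (13) still gives the exact shape of $S$ for the passing scatterings. Its normalization is multiplied by $G(\sigma_{\rm veto})$, which lies between $e^{-\sigma_{\rm veto}/\sigma_{\rm eff}}$ and 1.

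At large $r$, bounded weights are preferable, and they are available under one more assumption. Let $\parallel$ and $\perp$ denote components relative to a fixed transverse axis, and define

$$V(r)=-\langle X_A^\parallel\sin(rX_B^\parallel)\rangle,\qquad T(r)=\langle X_A^\perp X_C^\perp\cos(rX_B^\parallel)\rangle .$$

**Theorem 4.** *In addition to the hypotheses of Theorem 1, suppose that the background is independent of the deposits given $N$. Then, wherever $T(r)\neq0$,*

$$\int d\sigma\,\omega_{AB}\,\kappa(r^2|x_B|^2)=\frac{2\sigma_0}{r}\,V(r)\,\frac{T(0)}{T(r)} . \tag{22}$$

The proof is in Appendix C. The left side equals $S(r)$ when linking scatterings have $x_B=-x_A$. The per-event variances of $V$ and $T$ are at most $\langle|X_A|^2\rangle$ and $\langle|X_A|^2|X_C|^2\rangle$ for all $r$, so no veto is required. The reach in $r$ is set by the measured fall of $T$.

## 6 Summary and conclusions

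Reference [4] found that the rapidity balance of transverse momentum is sensitive to the minijet cutoff and to the proton geometry. We have shown that, with the weight in Eq. (3), it determines both. For two-jet scatterings, the spectrum and the overlap function follow from two measured curves through Eq. (13). No jet finding, underlying-event subtraction or single-scattering template is involved.

A fourth window makes the reconstruction exact for three jets and gives an error bound for arbitrary showers. Neither the number of windows nor the restriction to three jets can be improved within H1–H3.

These statements are exact under their hypotheses, which real collisions satisfy only approximately. At a few GeV, four-jet radiation, soft correlations across the gaps and colour reconnection need not be small. We have not estimated their numerical size, and a generator study should precede a measurement. Equation (15) provides a necessary check that can be made on the data themselves. The moments in Eqs. (14) and (15) require only track momenta from low-pileup minimum-bias runs, and are the natural place to begin.

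## Appendix A. Moment relations

Under the condition of Theorem 1, $\omega_{AB}\,\omega_{AC}=0$. Hence

$$j(s\omega_{AB}+t\omega_{AC})=j(s\omega_{AB})+j(t\omega_{AC})-1.$$

Define $c_m=\langle N\rangle\,\mathrm E\,\omega_{AB}^m$ and $d_m=\langle N\rangle\,\mathrm E\,\omega_{AC}^m$. Set $\alpha=1$ and $\beta=0$ in Eq. (10), and absorb a factor $-1/4$ into $s$ and $t$. This gives

$$\sum_{m,n\ge0}\frac{M_{mn}\,s^mt^n}{m!\,n!\,(m+n)!}=\sum_{k\ge0}\frac{\nu_k}{k!}\Big[\sum_{m\ge1}\frac{c_ms^m+d_mt^m}{m!^2}\Big]^k .$$

Comparing coefficients,

$$M_{10}=c_1,\qquad M_{11}=2\nu_2c_1d_1,\qquad M_{20}=c_2+2\nu_2c_1^2,$$

$$M_{21}=3\nu_2c_2d_1+6\nu_3c_1^2d_1 .$$

The moments with reversed indices follow by exchanging $c$ and $d$.

The first line gives Eq. (14). The formulas for $M_{10}$ and $M_{20}$ use only $t=0$, so Eq. (20) holds for any scattering. Finally,

$$\mu_{21}-\mu_{12}=3\nu_2\Big(\frac{c_2}{c_1^2}-\frac{d_2}{d_1^2}\Big),\qquad \mu_{20}-\mu_{02}=\frac{c_2}{c_1^2}-\frac{d_2}{d_1^2},\qquad \mu_{11}=2\nu_2,$$

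which proves Eq. (15).

## Appendix B. Completeness of the observables

Let $\Phi(X_A,X_B,X_C)$ be continuous and invariant under a common rotation. Suppose that adding any bounded background obeying H2 to any fixed configuration leaves its mean unchanged.

First take $U_A$ uniform on a circle, with the other components zero. Then take $U_A=0$ and $(U_B,U_C)=e^{i\varphi}v$, with $\varphi$ uniform and $v\in\mathbb C^2$ arbitrary. These choices show that $\Phi$ has the mean-value property on the corresponding circles. Smoothing $\Phi$ and shrinking the circles gives, in the sense of distributions,

$$\partial_A\bar\partial_A\Phi=0,\qquad \partial_W\bar\partial_{W'}\Phi=0\quad\text{for }W,W'\in\{B,C\}.$$

Thus $\Phi$ is harmonic on $\mathbb R^6$ and equals the sum of its homogeneous Taylor polynomials.

The first equation excludes monomials containing both $X_A$ and $X_A^*$. The others exclude monomials containing both a recoil variable and a conjugated recoil variable. Rotation invariance then leaves only $(X_A^*)^{m+n}X_B^mX_C^n$ and their conjugates, as claimed.

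By Liouville's theorem, no non-constant $\Phi$ of this kind is bounded. Unbounded weights are therefore the price of allowing every background in H2.

## Appendix C. Proof of Theorem 4

Both $V$ and $T$ are linear in $X_A$, so $U_A$ drops out by H2. Define

$$\chi=\mathrm E\,e^{irx_B^\parallel},\qquad u_N=\langle e^{irU_B^\parallel}\mid N\rangle,\qquad \Psi(r)=\langle N\chi^{N-1}u_N\rangle .$$

These quantities are real by rotation invariance, and $\Psi(0)=\langle N\rangle$. Independence gives

$$V=-\Psi\,\mathrm E\big[x_A^\parallel\sin(rx_B^\parallel)\big]=\frac r2\,\Psi\,\mathrm E\big[\omega_{AB}\,\kappa(r^2|x_B|^2)\big].$$

The second equality follows by averaging over the orientation of the scattering and using reflection symmetry.

Now expand $X_A^\perp X_C^\perp$ in $T$. Any term in which $X_C^\perp$ comes from a different scattering or from the background contains the factor $\mathrm E[x_A^\perp e^{irx_B^\parallel}]$. This vanishes by reflection symmetry.

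In the remaining terms, $x_A^\perp x_C^\perp\neq0$ implies $x_B=0$. Hence $T=\Psi\,\mathrm E[x_A^\perp x_C^\perp]$, with $T(0)=-R_{AC}(0)/2\ne0$. Therefore $T(r)/T(0)=\Psi(r)/\langle N\rangle$. Dividing $V$ by this ratio proves Eq. (22). ∎

## References

1. T. Sjöstrand and M. van Zijl, Phys. Rev. D 36 (1987) 2019.
2. M. Bähr, S. Gieseke and M. H. Seymour, JHEP 07 (2008) 076, arXiv:0803.3633.
3. M. H. Seymour and A. Siódmok, JHEP 10 (2013) 113, arXiv:1307.5015.
4. M. Azarkin, P. Kotko, A. Siódmok and M. Strikman, *Studying minijets and MPI with rapidity correlations*, arXiv:1806.09016.
5. A. Grebenyuk, F. Hautmann, H. Jung, P. Katsas and A. Knutsson, arXiv:1209.6265.
6. CMS Collaboration, arXiv:1507.00233.
7. X.-N. Wang, arXiv:hep-ph/9306215.
8. ALICE Collaboration, arXiv:1307.1249.
9. M. Alvioli, M. Azarkin, B. Blok and M. Strikman, arXiv:1901.11266.
10. J. R. Andersen, P. F. Monni, L. Rottoli, G. P. Salam and A. Soto-Ontoso, arXiv:2307.05693.
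11. K. Cormier, arXiv:2610.18685.
12. G. Calucci and D. Treleani, arXiv:0809.4217.
13. N. Borghini, P. M. Dinh and J.-Y. Ollitrault, Phys. Rev. C 63 (2001) 054906; Phys. Rev. C 64 (2001) 054901.
14. J. Jia, M. Zhou and A. Trzupek, arXiv:1701.03830.
15. M. I. Gorenstein and M. Gaździcki, arXiv:1101.4865.
16. E. Sangaline, arXiv:1505.00261; E. Andronov, arXiv:2610.37051.
17. B. Buchmann and R. Grübel, Ann. Statist. 31 (2003) 1054; D. Belomestny, E. Morozova and V. Panov, arXiv:2405.05419.
18. I. Kotlarski, Pacific J. Math. 20 (1967) 69; E. Gassiat, S. Le Corff and L. Lehéricy, arXiv:2006.14226.
19. J. L. Horowitz, Econometrica 69 (2001) 499.
20. H.-M. Chang, M. Procura, J. Thaler and W. J. Waalewijn, arXiv:1303.6637.
21. E. M. Stein and G. Weiss, *Introduction to Fourier Analysis on Euclidean Spaces*, Princeton University Press (1971).
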